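\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
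\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title[Character twists on arbitrary Fuchsian groups]{Character twists of cusp forms on arbitrary Fuchsian groups and subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maass cusp form of any real weight on a cofinite Fuchsian group with a cusp at infinity, with normalized Fourier coefficients $a_f(n)$. The group may be noncongruence or non-arithmetic. For a primitive character $\chi$ of any conductor $q$, we obtain a power saving in the sum
\[
\sum_{n\leq X}a_f(n)\chi(n)
\]
for lengths below the P\'olya--Vinogradov threshold $X=q$. When $q$ is cubefree the range is $X\geq q^{7/8+\varepsilon}$. We deduce a subconvexity bound in the conductor aspect for the twisted $L$-series at every point of the strip $1/2<\Re(s)<1$. To our knowledge, this is the first such bound outside the congruence case. The proof rests on a maximal inequality along horocycle orbits. We also apply it to twists by trace functions and by exponentials, and to short segments of twisted Hecke orbits.
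\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about a cusp form $f$ is to show that its normalized Fourier coefficients $a_f(n)$ do not correlate with a primitive Dirichlet character $\chi$ of large conductor $q$. The boundedness of $f$ alone gives
\begin{equation}\label{eq:classical}
\sum_{n\leq X}a_f(n)\chi(n)\ll \min\left(X,\,(qX)^{1/2}\log 2X\right).
\end{equation}
The second estimate is the analogue of the P\'olya--Vinogradov inequality, and it says nothing when $X\leq q$. By partial summation, the series $L(s,f,\chi)=\sum_{n\geq1}a_f(n)\chi(n)n^{-s}$ converges for $\Re(s)>1/2$, and
\begin{equation}\label{eq:convexity}
L(s,f,\chi)\ll_{f,s,\varepsilon}q^{1-\sigma+\varepsilon},\qquad \tfrac12<\sigma=\Re(s)<1.
\end{equation}
This is the \textit{convexity bound}: for a Hecke eigenform it is what the Phragm\'en--Lindel\"of principle gives. The \textit{subconvexity problem} in the conductor aspect asks for a smaller exponent of $q$.

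For congruence subgroups the problem is well understood. Duke, Friedlander and Iwaniec \cite{DFI} proved the first subconvexity bound on the critical line, and a bound of Burgess strength is due to Bykovski\u{\i} \cite{Byk} and to Blomer and Harcos \cite{BH}. Venkatesh \cite{Ven} gave an approach through periods, and K\i ral \cite{Kir} treated forms of half-integral weight, whose $L$-series have no Euler product. Fouvry, Kowalski and Michel \cite{FKM1} replaced $\chi$ by a general trace function modulo a prime.

The estimates \eqref{eq:classical} and \eqref{eq:convexity} hold, however, for every cofinite Fuchsian group $\Gamma$ with a cusp at infinity. In several other problems it is known that convexity can be broken in this generality. Good \cite{Goo} improved Hecke's bound for $a_f(n)$ on arbitrary groups, and Bernstein and Reznikov did the same for Maass forms \cite{BR1} and proved subconvexity for triple products on arbitrary compact surfaces \cite{BR2}. We know of no corresponding result for character twists. The arguments in the previous paragraph all use the congruence structure, through Kloosterman sums, trace formulas on congruence covers, or Hecke correspondences. For a general $\Gamma$ there is no analogue of Weil's bound for its Kloosterman sums, and the translation $z\mapsto z+1/q$ need not even commensurate the group.

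We show here that none of this structure is needed to improve \eqref{eq:classical} and \eqref{eq:convexity} by a power of $q$. The only property of $\Gamma$ that we use is that its horocycle flow has polynomially many essentially different orbit segments of a given length.

\subsection{Main Results}
Let $\Gamma\subset\PSL_2(\bR)$ be a cofinite Fuchsian group containing $z\mapsto z+1$. Let $f$ be a holomorphic or Maass cusp form on $\Gamma$, of any real weight and with any unitary multiplier system. The coefficients $a_f(n)$ are normalized in \eqref{eq:fourier} so that they are bounded on average. For an integer $k\geq4$, set
\begin{equation}\label{eq:eta}
\eta=\eta(k,q)=\begin{cases}
\dfrac{1}{2k}&\text{if $q$ is cubefree},\\[3mm]
\dfrac{1}{6k(k-1)}&\text{otherwise}.
\end{cases}
\end{equation}
Our first result lowers the threshold in \eqref{eq:classical} from $q$ to $q^{1-\eta}$.

\begin{thmx}\label{thm:A}
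Let $\chi$ be a primitive character modulo $q$ and let $k\geq4$ be an integer. Then for all $X\geq1$ and $x\in\bR$,
\[
\sum_{n\leq X}a_f(n)\chi(n)e(nx)\ll_{f,k,\varepsilon}q^{\varepsilon}X\left(\frac{q^{1-\eta}}{X}\right)^{\frac{k-3}{2k}}(\log 2X)^2.
\]
\end{thmx}

\begin{remark}
The choice $k=4$ gives a power saving for $X\geq q^{7/8+\varepsilon}$ when $q$ is cubefree, and for $X\geq q^{71/72+\varepsilon}$ in general. When $q$ is cubefree and $X=q$, the choice $k=6$ gives the bound $q^{1-1/48+\varepsilon}$. For characters and congruence forms, the works cited above give stronger exponents.
\end{remark}

As a consequence, \eqref{eq:convexity} can be improved throughout its range.

\begin{thmx}\label{thm:B}
Let $1/2<\sigma<1$ and let $k\geq 3/(2\sigma-1)$ be an integer. For every primitive character $\chi$ modulo $q$ and every $t\in\bR$,
\[
L(\sigma+it,f,\chi)\ll_{f,\sigma,k,\varepsilon}(1+|t|)\,q^{(1-\sigma)(1-\eta)+\varepsilon}.
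\]
For example, $L(3/4,f,\chi)\ll q^{\frac14-\frac1{48}+\varepsilon}$ when $q$ is cubefree.
\end{thmx}

\begin{remark}
In this generality the line $\Re(s)=1/2$ has to be excluded, because it can carry poles. Let $\xi$ be a real quadratic irrational and let $f(z)=y^6\Delta(z+\xi)$, which is a cusp form on a conjugate of $\PSL_2(\bZ)$. The vertical geodesic ending at $\xi$ is asymptotic to a closed geodesic. Hence $f(iy)=P(\log y)+O(y)$ as $y\to0$, where $P$ is periodic and its mean is a nonzero multiple of a cycle integral of $\Delta$. Some such integral is nonzero \cite{Kato}, and then the Mellin transform of $f(iy)$ shows that $\sum a_f(n)n^{-s}$ has a pole at $s=1/2$.

For a noncongruence subgroup of finite index in $\PSL_2(\bZ)$, the function $L(s,f,\chi)$ is entire. Our saving tends to zero as $\sigma\to1/2$, and we do not obtain subconvexity on the critical line itself for these groups.
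\end{remark}

The proof makes no use of the multiplicativity of $\chi$ beyond a bound for complete sums, so it applies to other periodic functions $K$. Write $\widehat K$ for the Fourier transform \eqref{eq:FT}. We call a trace function \textit{ramified} if its sheaf is geometrically irreducible and has a singularity on the affine line; see \S\ref{sss:trace} for the precise definition.

\begin{thmx}\label{thm:C}
Let $p$ be an odd prime, let $M\geq1$, and let $K:\bZ\to\bC$ be of one of the following types.
\begin{enumerate}
\item[(a)] $K$ has period $p$, $|K|\leq M$, and $\widehat K$ is a ramified trace function of complexity at most $M$.
\item[(b)] $K(n)=e(h\varrho^n/p)$, where $\varrho$ is a primitive root modulo $p$ and $p\nmid h$.
\end{enumerate}
Then for every integer $k\geq4$ and all $X\geq1$ and $x\in\bR$,
\[
\sum_{n\leq X}a_f(n)K(n)e(nx)\ll_{f,k,M}X\left(\frac{p^{1-\frac1{2k}}}{X}\right)^{\frac{k-3}{2k}}(\log 2X)^2.
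\]
\end{thmx}

Type (a) includes $e(\overline n/p)$ and the hyper-Kloosterman sums $\Kl_r(n;p)$ for $r\geq2$ (Remark \ref{rem:examples}). Type (b) lies outside the framework of \cite{FKM1}, and we know of no earlier power saving for it with $X\leq p$, even for Hecke eigenforms of level one.

\bigskip

Our last result concerns short pieces of discrete horocycle orbits. It is uniform in the starting point.

\begin{thmx}\label{thm:D}
Let $\Phi\in C_c^\infty(\Gamma\backslash\PSL_2(\bR))$ and $T>0$. Let $w$ be a ramified trace function modulo $p$ of complexity at most $M$, and let $I$ be a set of $N$ consecutive integers, where $1\leq N\leq p$. Then for every integer $k\geq4$ and every $g\in\PSL_2(\bR)$,
\[
\frac1N\sum_{b\in I}w(b)\,\Phi\left(g\begin{pmatrix}1&bT\\&1\end{pmatrix}\right)\ll_{\Phi,T,k,M}\left(\frac{p^{\frac12+\frac3{2k}}}{N}\right)^{\frac1{2k}}\log p.
\]
\end{thmx}

For $\tau=x+iy$ fixed and $T=1/y$, a suitable $g$ gives the points $(\tau+b)/p$ of a Hecke orbit. On congruence surfaces, Fouvry, Kowalski and Michel \cite{FKM1} showed that these twisted averages tend to zero for $N\geq p^{7/8+\varepsilon}$. For ramified $w$, Theorem \ref{thm:D} with $k$ large gives a power saving for $N\geq p^{1/2+\varepsilon}$. In the latter range, El Abdalaoui, Shparlinski and Steiner \cite[\S2.3]{ESS} proved a qualitative result for classical Kloosterman sums and compact systems of zero entropy.

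\subsection{Strategy of the Proof}
Consider the critical case $X=q$, with $q$ prime. After expanding $\chi$ into additive characters, the task is to find cancellation in
\[
\sum_{b\bmod q}\overline\chi(b)\,f\left(\frac{b+i}{q}\right).
\]
As in \cite{Ven}, we regard this as a weighted sum along a discrete horocycle orbit. Let $\phi$ be the lift of $f$ to the group and let $\nn(t)$ be the unipotent subgroup. Averaging over the shifts $b\mapsto b+j$ with $1\leq j\leq J$, the sum becomes
\[
\frac1J\sum_{b\bmod q}\ \sum_{j=1}^J\overline\chi(b+j)\,\phi(g_b\nn(j))
\]
for certain points $g_b$. We make no attempt to locate these points. Instead we replace the inner sum by its supremum over all starting points.

For a fixed starting point, Weil's bound shows that the $2k$-th moment in $b$ of the inner sum is $O(J^k)$ as long as $J\leq q^{1/2k}$. The orbit segment $g\nn(j)$, $j\leq J$, moves by a bounded amount when $g$ varies in a box of dimensions $J^{-2}\times J^{-1}\times1$. Apart from a logarithm coming from the cusps, the supremum therefore costs a factor $J^3$. The resulting moment $J^{k+3}$ is smaller than the trivial bound $J^{2k}$ once $k\geq4$.

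The use of high moments of shifted character sums goes back to Davenport and Erd\H{o}s \cite{DE} and Burgess \cite{Bur}, and Karatsuba \cite{Kar} applied it to sums over arbitrary sets. Combining such moments with a count of orbit segments is the idea behind Sarnak's deduction of M\"obius disjointness from Chowla's conjecture \cite{Sar}, and behind \cite{ESS}. The exponent $3$ is the slow entropy of the horocycle flow (see \cite{KVW}). What we add is a maximal inequality that loses only the number of boxes, with no error from approximating one orbit by another, together with its application to Fourier coefficients.

\bigskip

The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{sec:pre}, we lift $f$ to the group and reduce sums of coefficients to pointwise bounds for a twist of $f$.
\item In \S\ref{sec:moments}, we prove the moment estimates for characters, trace functions and Gauss sums. They are collected in Proposition \ref{prop:moments}.
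\item In \S\ref{sec:maximal}, we prove the maximal inequality, Proposition \ref{prop:maximal}, and deduce a general criterion for cancellation, Proposition \ref{prop:criterion}.
\item In \S\ref{sec:proofs}, we prove Theorems \ref{thm:A}--\ref{thm:D}.
\end{itemize}

\subsection{Notation Guide}

\subsubsection{Cusp forms}
We write $e(x)=e^{2\pi ix}$ and $z=x+iy\in\bH$. Let $\kappa\in\bR$ and let $\nu$ be a multiplier system of weight $\kappa$ for $\Gamma$ with $|\nu|=1$. A \textit{cusp form} is a smooth function $f:\bH\to\bC$ which satisfies
\[
f(\gamma z)=\nu(\gamma)e^{i\kappa\arg(cz+d)}f(z)
\]
for all matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant one representing elements of $\Gamma$, is an eigenfunction of the weight $\kappa$ Laplacian, and decays exponentially at every cusp. A holomorphic cusp form $F$ of weight $\kappa$ is included by taking $f=y^{\kappa/2}F$.

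We have $f(z+1)=e(\alpha)f(z)$ for some $0\leq\alpha<1$, and
\begin{equation}\label{eq:fourier}
f(z)=\sum_{\substack{n\in\bZ\\ n+\alpha\neq0}}\frac{a_f(n)}{|n+\alpha|^{1/2}}\,W\big((n+\alpha)y\big)\,e\big((n+\alpha)x\big).
\end{equation}
Here $W(y)=W_{\operatorname{sgn}(y)\kappa/2,\,it_f}(4\pi|y|)$ is the Whittaker function attached to the eigenvalue $1/4+t_f^2$. It is smooth on $(0,\infty)$ and asymptotic to $(4\pi y)^{\kappa/2}e^{-2\pi y}$ as $y\to+\infty$. We may therefore fix $C=C(f)\geq1$ such that $W$ has no zero in $[C,4C]$.

\subsubsection{The group}
Let $G$ be the universal cover of $\PSL_2(\bR)$ and let $\widetilde\Gamma$ be the inverse image of $\Gamma$ in $G$. We write $\nn(x)$, $\overline\nn(x)$, $\ba(y)$ and $\kk(\theta)$ for the lifts to $G$ of the one-parameter subgroups
\[
\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad
\begin{pmatrix}1&\\x&1\end{pmatrix},\qquad
\begin{pmatrix}y^{1/2}&\\&y^{-1/2}\end{pmatrix},\qquad
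\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
The center of $G$ is generated by $\kk(\pi)$ and is contained in $\widetilde\Gamma$. For $g\in G$, let $\hgt(g)$ be the hyperbolic distance in $\Gamma\backslash\bH$ between the images of $gi$ and $i$.

\subsubsection{Fourier transforms}
For a function $K$ of period $q$ we set
\begin{equation}\label{eq:FT}
\widehat K(b)=q^{-1/2}\sum_{n\bmod q}K(n)e\left(-\frac{nb}{q}\right),\qquad\text{so that}\qquad K(n)=q^{-1/2}\sum_{b\bmod q}\widehat K(b)e\left(\frac{nb}{q}\right).
\end{equation}
If $\chi$ is primitive modulo $q$, then $\widehat\chi$ is $\overline\chi$ times a constant of absolute value one.

\subsubsection{Trace functions}\label{sss:trace}
We follow the conventions of \cite{FKM2}. In particular, the conductor of a sheaf bounds its rank, its number of singularities and its Swan conductors. A function $w:\bF_p\to\bC$ is a \textit{ramified trace function of complexity at most $M$} if
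\[
|w(b)-c\,t_{\cG}(b)|\leq Mp^{-1/2}\qquad(b\in\bF_p).
\]
Here $|c|=1$, and $t_{\cG}$ is the trace function of a geometrically irreducible middle-extension $\ell$-adic sheaf $\cG$ on $\mathbb A^1_{\bF_p}$, of weight $0$ and conductor at most $M$, which fails to be lisse at some point of $\mathbb A^1(\overline\bF_p)$. Such a function satisfies $|w|\leq2M$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Lift to the Group}
Let $\cS$ be the set of smooth functions $\phi:G\to\bC$ with the following two properties. First, there is a unitary character $\widetilde\nu$ of $\widetilde\Gamma$ such that
\begin{equation}\label{eq:automorphy}
\phi(\gamma g)=\widetilde\nu(\gamma)\phi(g)\qquad(\gamma\in\widetilde\Gamma,\ g\in G).
\end{equation}
Second, every left-invariant differential operator $D$ on $G$ satisfies
\begin{equation}\label{eq:decay}
D\phi(g)\ll_{\phi,D}e^{-\hgt(g)}.
\end{equation}
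Clearly $\cS$ contains $C_c^\infty(\Gamma\backslash\PSL_2(\bR))$. It also contains the lift
\[
\phi_f\big(\nn(x)\ba(y)\kk(\theta)\big)=f(x+iy)e^{i\kappa\theta}
\]
of any cusp form $f$. Indeed, \eqref{eq:automorphy} is the standard reformulation of the transformation law (see \cite{Bru}). Each $D\phi_f$ is a finite linear combination of lifts of the cusp forms obtained from $f$ by the raising and lowering operators, and their exponential decay gives \eqref{eq:decay}.

\subsection{The Twisted Form}
Let $K$ have period $q$. Denote by $f_K$ the series \eqref{eq:fourier} with $a_f(n)$ replaced by $a_f(n)K(n)$. By \eqref{eq:FT},
\begin{equation}\label{eq:twist}
f_K(z)=q^{-1/2}\sum_{b\bmod q}\widehat K(b)\,e\left(-\frac{\alpha b}{q}\right)f\left(z+\frac bq\right),
\end{equation}
and the summand has period $q$ in $b$. We use no automorphy of $f_K$.

\begin{lemma}\label{lem:transfer}
Let $1/2\leq N<N'\leq2N$ and $x\in\bR$. Then
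\[
\sum_{N<n\leq N'}a_f(n)K(n)e(nx)\ll_f N^{1/2}\log(2+N)\,\sup_{x'\in\bR}\left|f_K\left(x'+\frac{iC}{N}\right)\right|.
\]
\end{lemma}

\begin{proof}
Put $y=C/N$. For $N<N''\leq N'$ we have
\[
\sum_{N<n\leq N''}\frac{a_f(n)K(n)}{(n+\alpha)^{1/2}}W\big((n+\alpha)y\big)e(nx)
=\int_0^1e(-\alpha x')f_K(x'+iy)\sum_{N<n\leq N''}e\big(n(x-x')\big)\,dx'.
\]
The sum in the integrand has $L^1$-norm $O(\log(2+N))$. For $N\leq t\leq2N$ we have $(t+\alpha)y\in[C,4C]$. Hence the supremum and the total variation of $(t+\alpha)^{1/2}/W((t+\alpha)y)$ on this interval are $O_f(N^{1/2})$, and partial summation gives the lemma.
\end{proof}

\subsection{The Classical Bounds}
For completeness we prove \eqref{eq:classical}.

\begin{lemma}\label{lem:classical}
Let $X\geq1$ and let $\chi$ be primitive modulo $q$. Then
\[
\sum_{n\leq X}|a_f(n)|\ll_fX\qquad\text{and}\qquad\sum_{n\leq X}a_f(n)\chi(n)\ll_f(qX)^{1/2}\log2X.
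\]
\end{lemma}

\begin{proof}
Since $f$ is bounded, Parseval's identity at height $C/N$ gives $\sum_{N<n\leq2N}|a_f(n)|^2\ll N$. This implies the first bound. By \eqref{eq:twist} we have $f_\chi\ll q^{1/2}$, so the second follows from Lemma \ref{lem:transfer} and a dyadic decomposition.
\end{proof}

\section{The Moment Estimates}\label{sec:moments}

Throughout this section $k\geq4$ is a fixed integer.

\begin{defn}\label{def:uniform}
Let $1\leq J\leq q$ be an integer and let $B>0$. A function $w$ of period $q$ is \textit{$(k,J,B)$-uniform} if
\begin{equation}\label{eq:uniform}
\frac1q\sum_{b\bmod q}\Bigg|\sum_{j=1}^Jc_jw(b+j)\Bigg|^{2k}\leq B^{2k}J^k
\end{equation}
for all complex numbers $c_1,\dots,c_J$ with $|c_j|\leq1$.
\end{defn}

All the arithmetic input to our theorems is contained in the next proposition. Its proof follows standard lines.

\begin{prop}\label{prop:moments}
The function $w$ is $(k,J,B)$-uniform in each of the following cases.
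\begin{enumerate}
\item[(i)] $w$ is a primitive character modulo $q$, $J=\lfloor q^\eta\rfloor$ with $\eta$ as in \eqref{eq:eta}, and $B\ll_{k,\varepsilon}q^\varepsilon$.
\item[(ii)] $w$ is a ramified trace function modulo $p$ of complexity at most $M$, $J=\lfloor p^{1/2k}\rfloor$, and $B\ll_{k,M}1$.
\item[(iii)] $w$ is the Fourier transform modulo $q=p-1$ of a function of type \textup{(b)} in Theorem \ref{thm:C}, $J=\lfloor p^{1/2k}\rfloor$, and $B\ll_k1$.
\end{enumerate}
\end{prop}

For $\jj=(j_1,\dots,j_{2k})\in\{1,\dots,J\}^{2k}$, define the correlation
\[
\cC_w(\jj)=\frac1q\sum_{b\bmod q}\ \prod_{i=1}^kw(b+j_i)\overline{w(b+j_{k+i})}.
\]
The left side of \eqref{eq:uniform} is at most $\sum_{\jj}|\cC_w(\jj)|$. We estimate this sum separately in the three cases.

\subsection{Dirichlet Characters}
For cubefree $q$ the following estimate is essentially due to Burgess \cite{Bur}.

\begin{lemma}\label{lem:characters}
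Let $\chi$ be primitive modulo $q$. Suppose that $j_{i_0}$ differs from every other entry of $\jj$, and put $\Delta=\prod_{i\neq i_0}(j_i-j_{i_0})$. Then
\[
|\cC_\chi(\jj)|\leq(2k)^{\omega(q)}\gcd(\Delta,q)\,q^{-k\eta},
\]
where $\omega(q)$ is the number of distinct prime factors of $q$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it suffices to treat $q=p^m$. We must prove
\begin{equation}\label{eq:local}
|\cC_\chi(\jj)|\leq2k\gcd(\Delta,p^m)\,p^{-m\lambda}
\end{equation}
with $\lambda=1/2$ for $m\leq2$, and with $\lambda=1/(6(k-1))$ for $m\geq3$. If $m\leq2$ and $p\mid\Delta$, this is trivial.

Suppose that $m=1$ and $p\nmid\Delta$, and let $d\geq2$ be the order of $\chi$. Then $\cC_\chi(\jj)$ is the mean of $\chi(P(b))$, where
\[
P(x)=\prod_{i=1}^k(x+j_i)(x+j_{k+i})^{d-1}.
\]
Modulo $p$, the root $-j_{i_0}$ has multiplicity $1$ or $d-1$, so $P$ is not a constant times a $d$-th power. Weil's bound \cite[Theorem 11.23]{IK} gives $|\cC_\chi(\jj)|\leq2kp^{-1/2}$.

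Now let $m\geq2$ and $r=\lfloor m/2\rfloor$. Only those $b$ for which every $b+j_i$ is a unit contribute. Write $b=y+p^{m-r}z$, with $y$ modulo $p^{m-r}$ and $z$ modulo $p^r$. Since $2(m-r)\geq m$ and $\chi$ is primitive, the function $\psi(z)=\chi(1+p^{m-r}z)$ is a primitive additive character modulo $p^r$. Put $\epsilon_i=1$ for $i\leq k$ and $\epsilon_i=-1$ for $i>k$. The term of $\cC_\chi(\jj)$ indexed by $b$ equals the term indexed by $y$ multiplied by
\[
\psi\Bigg(z\sum_{i=1}^{2k}\epsilon_i\,(y+j_i)^{-1}\Bigg).
\]
The sum over $z$ therefore vanishes unless $p^r$ divides
\[
R(y)=\sum_{i=1}^{2k}\epsilon_i\prod_{l\neq i}(y+j_l).
\]
Thus $|\cC_\chi(\jj)|\leq\mu$, where $\mu$ is the Haar measure of $\{y\in\bZ_p:|R(y)|_p\leq p^{-r}\}$. Note that $\deg R\leq2k-2$, because $\sum\epsilon_i=0$, and that $R(-j_{i_0})=\pm\Delta$.

If $m=2$ and $p\nmid\Delta$, then $R$ is nonzero modulo $p$. Hence $\mu\leq2k/p$, which is \eqref{eq:local}.

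Finally let $m\geq3$. Since $r\geq m/3$, it is enough to show that
\begin{equation}\label{eq:measure}
\mu\leq2k\gcd(\Delta,p^m)\,p^{-r/(2k-2)}.
\end{equation}
This is trivial if $p^r\mid\Delta$. Otherwise $|\Delta|_p^{-1}=\gcd(\Delta,p^m)$, and $\vartheta=p^{-r}|\Delta|_p^{-1}<1$. Over $\overline\bQ_p$, factor
\[
R(y)=c\prod_{l=1}^{\deg R}(u_ly-v_l),\qquad\max(|u_l|_p,|v_l|_p)=1.
\]
Evaluation at $-j_{i_0}$ shows that $|c|_p\geq|\Delta|_p$. If $y\in\bZ_p$ and $|R(y)|_p\leq p^{-r}$, it follows that
\[
|u_ly-v_l|_p\leq\vartheta^{1/(2k-2)}<1
\]
for some $l$. This forces $|u_l|_p=1$. For a given $l$, any two such $y$ are therefore within distance $\vartheta^{1/(2k-2)}$ of each other. Hence $\mu\leq2k\vartheta^{1/(2k-2)}$, and \eqref{eq:measure} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}(i)]
There are $O_k(J^k)$ tuples in which every entry is repeated, and for these we use $|\cC_\chi(\jj)|\leq1$. To the remaining tuples we apply Lemma \ref{lem:characters}. We have
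\[
\gcd(\Delta,q)\leq\prod_{i\neq i_0}\gcd(j_i-j_{i_0},q)\qquad\text{and}\qquad\sum_{0<|h|\leq J}\gcd(h,q)\leq2J\sum_{d\mid q}1.
\]
Since $J\leq q^\eta$, we conclude that
\[
\sum_{\jj}|\cC_\chi(\jj)|\ll_{k,\varepsilon}J^k+q^{\varepsilon-k\eta}J^{2k}\ll q^\varepsilon J^k.\qedhere
\]
\end{proof}

\subsection{Ramified Trace Functions}
We use Deligne's theorem in the form of \cite[Proposition 1.1]{FKM2}. If $\cG_1,\dots,\cG_{2k}$ are middle-extension sheaves of weight $0$ on $\mathbb A^1_{\bF_p}$ and $H_c^2(\mathbb A^1_{\overline\bF_p},\bigotimes_i\cG_i)=0$, then
\begin{equation}\label{eq:deligne}
\sum_{b\in\bF_p}\prod_it_{\cG_i}(b)\ll p^{1/2},
\end{equation}
with a constant depending only on $k$ and the conductors.

\begin{proof}[Proof of Proposition \ref{prop:moments}(ii)]
Replacing $w$ by $c\,t_{\cG}$ changes the inner sum in \eqref{eq:uniform} by at most $MJp^{-1/2}\leq M$. We may thus assume that $w=t_{\cG}$. Let $Z\subset\overline\bF_p$ be the set of finite singularities of $\cG$, so that $1\leq|Z|\leq M$.

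Let $\cG_i$ be the pullback under $x\mapsto x+j_i$ of $\cG$ if $i\leq k$, and of its middle-extension dual if $i>k$. Up to $O_{k,M}(1)$, coming from the singular points, $p\,\cC_w(\jj)$ is the sum in \eqref{eq:deligne}.

Call an index $i_0$ \textit{isolated} if $j_i-j_{i_0}\notin Z-Z$ for every $i\neq i_0$. Suppose that $i_0$ is isolated and choose $z_0\in Z$. The point $z_0-j_{i_0}$ is then a singularity of $\cG_{i_0}$ and of no other $\cG_i$. Let $U$ be the open set on which all the sheaves are lisse. Let $V$ and $V'$ be the representations of its geometric fundamental group attached to $\cG_{i_0}$ and to $\bigotimes_{i\neq i_0}\cG_i$.

Up to a Tate twist, the group $H_c^2$ is the space of coinvariants of $V\otimes V'$. If it were nonzero, the irreducible representation $V$ would embed in the dual of $V'$. This is impossible, because the inertia group at $z_0-j_{i_0}$ acts trivially on $V'$ and nontrivially on $V$. So \eqref{eq:deligne} gives $\cC_w(\jj)\ll_{k,M}p^{-1/2}$.

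To count the remaining tuples, join distinct indices $i$ and $i'$ when $j_i-j_{i'}\in Z-Z$. If no index is isolated, this graph has at most $k$ components. As $J\leq p$, one entry of $\jj$ determines the other entries in its component up to $O_{k,M}(1)$ choices. There are thus $O_{k,M}(J^k)$ such tuples, and
\[
\sum_{\jj}|\cC_w(\jj)|\ll_{k,M}J^k+p^{-1/2}J^{2k}\ll J^k.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:examples}
For $p\nmid n$, put $\Kl_r(n;p)=p^{-(r-1)/2}\sum_{x_1\cdots x_r=n}e((x_1+\dots+x_r)/p)$. Extend this function and $e(\overline n/p)$ by zero at $n=0$. For $b\neq0$, the Fourier transform of $e(\overline n/p)$ is $\Kl_2(-b;p)$, and that of $\Kl_r(n;p)$ with $r\geq2$ is $\Kl_{r-1}(\overline b;p)+O(p^{-r/2})$. Both transforms are $O(p^{-1/2})$ at $b=0$. The corresponding pullbacks of Kloosterman sheaves are geometrically irreducible, have bounded conductor, and are ramified at $0$ \cite{Kat1}. Hence both functions are of type (a) in Theorem \ref{thm:C}.
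\end{remark}

\subsection{Gauss Sums}
Here we use Katz's bound for hypergeometric sums \cite[\S8.2 and Theorem 8.4.2]{Kat2}. Let $\xi_1,\dots,\xi_l$ and $\xi_1',\dots,\xi_l'$ be characters of $\bF_p^\times$, with $l\geq1$, such that no $\xi_i$ equals any $\xi'_{i'}$. Then
\begin{equation}\label{eq:katz}
\Bigg|\sum_{\substack{x_i,y_i\in\bF_p^\times\\x_1\cdots x_l=y_1\cdots y_l}}\ \prod_{i=1}^l\xi_i(x_i)\overline{\xi_i'(y_i)}\,e\left(\frac{x_i-y_i}{p}\right)\Bigg|\leq l\,p^{\,l-\frac12}.
\end{equation}
Indeed, up to sign this sum is the trace of Frobenius at the point $1$ on a middle-extension sheaf of rank $l$ and weight $2l-1$.

\begin{proof}[Proof of Proposition \ref{prop:moments}(iii)]
For a character $\xi$ of $\bF_p^\times$, put $\tau(\xi)=p^{-1/2}\sum_{x\in\bF_p^\times}\xi(x)e(x/p)$. Then $|\tau(\xi)|\leq1$, with equality unless $\xi$ is trivial. Let $\psi$ be the character with $\psi(\varrho)=e(-1/q)$. Substituting $x=\varrho^n$ in \eqref{eq:FT} gives
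\[
w(b)=(p/q)^{1/2}\,\overline{\psi(h)}^{\,b}\,\tau(\psi^b).
\]
As $b$ runs modulo $q$, the character $\psi^b$ runs over all characters of $\bF_p^\times$. Therefore
\[
|\cC_w(\jj)|\leq2^k\Bigg|\frac1q\sum_\xi\prod_{i=1}^k\tau(\xi\psi^{j_i})\overline{\tau(\xi\psi^{j_{k+i}})}\Bigg|.
\]
If $j_i=j_{k+i'}$, deleting the two corresponding factors affects only one $\xi$, and so changes the average by $O(1/q)$.

Suppose that $(j_1,\dots,j_k)$ is not a permutation of $(j_{k+1},\dots,j_{2k})$. After all possible deletions, two disjoint lists of some length $l\geq1$ remain. Since $J\leq q$, they give disjoint lists of characters. By orthogonality, the remaining average is $p^{-l}$ times a sum of the shape \eqref{eq:katz}. Hence $\cC_w(\jj)\ll_kp^{-1/2}$. There are $O_k(J^k)$ other tuples, so $\sum_{\jj}|\cC_w(\jj)|\ll_kJ^k+p^{-1/2}J^{2k}\ll J^k$.
\end{proof}

\section{The Maximal Inequality}\label{sec:maximal}

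We now allow the coefficients in \eqref{eq:uniform} to depend on $b$ in an arbitrary way, provided that they are sampled along a horocycle.

\begin{prop}\label{prop:maximal}
Let $\phi\in\cS$ and let $w$ be a $(k,J,B)$-uniform function of period $q$. Let $T>0$, put $L=\max(1,JT)$, and let $|c_j|\leq1$ for $1\leq j\leq J$. Define
\[
\cM(b)=\sup_{g\in G}\Bigg|\sum_{j=1}^Jc_jw(b+j)\,\phi\big(g\nn(jT)\big)\Bigg|.
\]
Then
\[
\frac1q\sum_{b\bmod q}\cM(b)^{2k}\ll_{\phi,k}B^{2k}J^kL^3\log2L.
\]
\end{prop}

We prove this in \S\ref{ss:proofmax}, after three lemmas.

\subsection{Coordinates}
Let $\Omega=[-1,1]^3$, and for $v=(v_1,v_2,v_3)\in\Omega$ put
\[
\hh(v)=\overline\nn(v_1)\,\ba(e^{v_2})\,\nn(v_3).
\]
The set $\hh(\Omega)$ is a compact neighborhood of the identity in $G$.

\begin{lemma}\label{lem:cover}
There is a sequence $(g_m)$ in $G$ with $G=\bigcup_m\widetilde\Gamma g_m\hh(\Omega)$ such that, for every $L\geq1$, the numbers $\omega_m=\min(1,L^2e^{-\hgt(g_m)})$ satisfy
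\[
\sum_m\omega_m\ll_\Gamma\log2L.
\]
\end{lemma}

\begin{proof}
The surface $\Gamma\backslash\bH$ is covered by a compact set and finitely many cuspidal regions $\sigma_{\mathfrak a}\{0\leq x\leq1,\ y\geq1\}$, where $\sigma_{\mathfrak a}\in G$ lifts a scaling matrix. If $2^l\leq y\leq2^{l+1}$ with $l\geq0$, then
\[
\nn(x)\ba(y)\kk(\theta)=\ba(2^l)\cdot\nn(2^{-l}x)\ba(2^{-l}y)\kk(\theta).
\]
Since $\kk(\pi)$ is central and lies in $\widetilde\Gamma$, we may assume that $0\leq\theta\leq\pi$. Thus there is a compact set $E\subset G$ such that $G$ is the union of $\widetilde\Gamma E$ and the sets $\widetilde\Gamma\sigma_{\mathfrak a}\ba(2^l)E$.

Cover $E$ by finitely many left translates $e_i\hh(\Omega)$, and let $(g_m)$ list the elements $e_i$ and $\sigma_{\mathfrak a}\ba(2^l)e_i$. The height of $\sigma_{\mathfrak a}\ba(2^l)e_i$ is $l\log2+O(1)$. Therefore
\[
\sum_m\omega_m\ll1+\sum_{l\geq0}\min(1,2^{-l}L^2)\ll\log2L.\qedhere
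\]
\end{proof}

\subsection{Divergence of Horocycles}
For $L\geq1$ and $\beta\in\{0,1\}^3$, define the rescaled derivative
\[
\partial_L^\beta=\left(\frac1{L^2}\frac{\partial}{\partial v_1}\right)^{\beta_1}\left(\frac1L\frac{\partial}{\partial v_2}\right)^{\beta_2}\left(\frac{\partial}{\partial v_3}\right)^{\beta_3}.
\]

\begin{lemma}\label{lem:derivatives}
Let $\phi\in\cS$, $L\geq1$ and $|t|\leq L$. For all $m$, all $v\in\Omega$ and all $\beta\in\{0,1\}^3$,
\[
\partial_L^\beta\,\phi\big(g_m\hh(v)\nn(t)\big)\ll_\phi\omega_m.
\]
\end{lemma}

\begin{proof}
Let $X_1,X_2,X_3$ be the elements of the Lie algebra with $\overline\nn(s)=\exp(sX_1)$, $\ba(e^s)=\exp(sX_2)$ and $\nn(s)=\exp(sX_3)$. Put $g=g_m\hh(v)\nn(t)$ and
\[
Y_1=\Ad\big(\ba(e^{v_2})\nn(v_3+t)\big)^{-1}X_1,\qquad Y_2=\Ad\big(\nn(v_3+t)\big)^{-1}X_2,\qquad Y_3=X_3.
\]
Then for every $u\in\bR^3$,
\[
g_m\hh(v+u)\nn(t)=g\exp(u_1Y_1)\exp(u_2Y_2)\exp(u_3Y_3).
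\]
The derivative to be estimated is therefore
\[
\Big((L^{-2}Y_1)^{\beta_1}(L^{-1}Y_2)^{\beta_2}Y_3^{\beta_3}\phi\Big)(g).
\]
As functions of $s$, the elements $\Ad(\nn(s))X_1$ and $\Ad(\nn(s))X_2$ are polynomials of degrees $2$ and $1$. Hence $L^{-2}Y_1$, $L^{-1}Y_2$ and $Y_3$ have bounded coordinates in the basis $X_1,X_2,X_3$. By \eqref{eq:decay}, the derivative is $O_\phi(e^{-\hgt(g)})$.

The hyperbolic distance from $i$ to $t+i$ is at most $2\log(1+|t|)$. It follows that $\hgt(g)\geq\hgt(g_m)-2\log L-O(1)$. Since also $\hgt(g)\geq0$, we obtain $e^{-\hgt(g)}\ll\omega_m$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
For every smooth function $F$ on $\Omega$ and every $L\geq1$,
\[
\sup_\Omega|F|^{2k}\ll_kL^3\sum_{\beta\in\{0,1\}^3}\int_\Omega|\partial_L^\beta F(v)|^{2k}\,dv.
\]
\end{lemma}

\begin{proof}
A smooth function $H$ on an interval $I$ of length $l$ satisfies $\sup_I|H|\leq l^{-1}\int_I(|H|+l|H'|)$. Each point $v_0\in\Omega$ lies in a box $\Omega_0\subset\Omega$ with side lengths $L^{-2}$, $L^{-1}$ and $1$. Applying the one-dimensional inequality in each variable gives
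\[
|F(v_0)|\leq\sum_\beta L^3\int_{\Omega_0}|\partial_L^\beta F(v)|\,dv.
\]
The measure $L^3\,dv$ has total mass one on $\Omega_0$. We apply H\"older's inequality and then enlarge $\Omega_0$ to $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:maximal}}\label{ss:proofmax}
\begin{proof}
Set
\[
F_{m,b}(v)=\sum_{j=1}^Jc_jw(b+j)\,\phi\big(g_m\hh(v)\nn(jT)\big).
\]
By \eqref{eq:automorphy}, replacing $g$ by $\gamma g$ with $\gamma\in\widetilde\Gamma$ multiplies every term in the definition of $\cM(b)$ by the same number of absolute value one. Lemmas \ref{lem:cover} and \ref{lem:sobolev} therefore give
\begin{equation}\label{eq:supbound}
\cM(b)^{2k}\leq\sum_m\sup_\Omega|F_{m,b}|^{2k}\ll_kL^3\sum_m\sum_\beta\int_\Omega|\partial_L^\beta F_{m,b}(v)|^{2k}\,dv.
\end{equation}
Fix $m$, $\beta$ and $v$. Then
\[
\partial_L^\beta F_{m,b}(v)=\sum_{j=1}^Jc_j'w(b+j),\qquad c_j'=c_j\,\partial_L^\beta\,\phi\big(g_m\hh(v)\nn(jT)\big).
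\]
The coefficients $c_j'$ do not depend on $b$, and they are $O_\phi(\omega_m)$ by Lemma \ref{lem:derivatives}. Hence \eqref{eq:uniform} yields
\[
\frac1q\sum_{b\bmod q}|\partial_L^\beta F_{m,b}(v)|^{2k}\ll_{\phi,k}\omega_m^{2k}B^{2k}J^k.
\]
Average \eqref{eq:supbound} over $b$ and insert this estimate. Since $\sum_m\omega_m^{2k}\leq\sum_m\omega_m\ll\log2L$, the proposition follows.
\end{proof}

\subsection{A Criterion for Cancellation}

\begin{prop}\label{prop:criterion}
Let $K$ have period $q$ and suppose that $\widehat K$ is $(k,J,B)$-uniform. Put $Y=q/J$. Then for all $X\geq Y$ and $x\in\bR$,
\[
\sum_{n\leq X}a_f(n)K(n)e(nx)\ll_{f,k}BX\left(\frac YX\right)^{\frac{k-3}{2k}}(\log2X)^2.
\]
\end{prop}

\begin{proof}
We first bound $f_K$ at a point $z=x'+iy$. Put $T=1/(qy)$ and $g(b)=\nn(x'+b/q)\ba(y)$. Since $\nn(j/q)\ba(y)=\ba(y)\nn(jT)$, we have
\[
f\left(z+\frac{b+j}{q}\right)=\phi_f\big(g(b)\nn(jT)\big).
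\]
The summand in \eqref{eq:twist} is periodic, so we may replace $b$ by $b+j$ and average over $1\leq j\leq J$. This gives
\[
f_K(z)=\frac1{q^{1/2}J}\sum_{b=1}^qe\left(-\frac{\alpha b}q\right)\sum_{j=1}^Je\left(-\frac{\alpha j}q\right)\widehat K(b+j)\,\phi_f\big(g(b)\nn(jT)\big).
\]
The inner sum is bounded by the maximal function $\cM(b)$ of Proposition \ref{prop:maximal}, formed with $w=\widehat K$, $\phi=\phi_f$ and $c_j=e(-\alpha j/q)$. By H\"older's inequality,
\begin{equation}\label{eq:pointwise}
|f_K(z)|\leq\frac{q^{1/2}}J\Bigg(\frac1q\sum_{b\bmod q}\cM(b)^{2k}\Bigg)^{\frac1{2k}}\ll_{f,k}BY^{1/2}L^{\frac3{2k}}\log2L,\qquad L=\max\left(1,\frac1{Yy}\right).
\end{equation}

Now take $y=C/N$ with $N\geq1/2$. As $C\geq1$ and $Y\geq1$, we have $L\leq1+N/Y\leq1+N$. For $N<N'\leq2N$, Lemma \ref{lem:transfer} and \eqref{eq:pointwise} give
\[
\sum_{N<n\leq N'}a_f(n)K(n)e(nx)\ll B(NY)^{1/2}\left(1+\frac NY\right)^{\frac3{2k}}\log^2(2+N).
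\]
We sum this over $N=\frac12,1,2,4,\dots$ with $N<X$. Since $X\geq Y$, the total is
\[
\ll B(XY)^{1/2}\left(\frac XY\right)^{\frac3{2k}}(\log2X)^2=BX\left(\frac YX\right)^{\frac{k-3}{2k}}(\log2X)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}
\begin{proof}
Let $J=\lfloor q^\eta\rfloor$ and $Y=q/J$, so that $q^{1-\eta}\leq Y\leq2q^{1-\eta}$. The function $\widehat\chi$ is a unimodular multiple of the primitive character $\overline\chi$. By Proposition \ref{prop:moments}(i), it is $(k,J,B)$-uniform with $B\ll q^\varepsilon$. For $X\geq Y$ the theorem is now Proposition \ref{prop:criterion}. For $X<Y$ it follows from the first bound in Lemma \ref{lem:classical}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
\begin{proof}
Since $\sigma<1$, the hypothesis on $k$ implies that $k\geq4$. It is also equivalent to
\begin{equation}\label{eq:sigma}
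\frac{k-3}{2k}\geq1-\sigma.
\end{equation}
Write $s=\sigma+it$ and $S(X)=\sum_{n\leq X}a_f(n)\chi(n)$. By Lemma \ref{lem:classical} and partial summation,
\[
|L(s,f,\chi)|\leq|s|\int_1^\infty|S(X)|\,X^{-\sigma-1}\,dX.
\]
We split the integral at $Y=q^{1-\eta}$ and at $Z=q^{1/(\sigma-1/2)}$.

For $X\leq Y$ we have $S(X)\ll X$, so this range contributes $O(Y^{1-\sigma})$. For $Y\leq X\leq Z$, Theorem \ref{thm:A} and \eqref{eq:sigma} give
\[
S(X)\ll q^\varepsilon X(Y/X)^{1-\sigma}=q^\varepsilon X^\sigma Y^{1-\sigma}.
\]
This range contributes $O(q^\varepsilon Y^{1-\sigma}\log2q)$. For $X\geq Z$, the second bound in Lemma \ref{lem:classical} gives a contribution
\[
\ll q^{1/2}Z^{1/2-\sigma}\log2Z\ll1.
\]
Adding the three estimates and adjusting $\varepsilon$ proves the theorem. The example is the case $\sigma=3/4$, $k=6$, $\eta=1/12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
\begin{proof}
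Let $q=p$ in case (a) and $q=p-1$ in case (b). Put $J=\lfloor p^{1/2k}\rfloor$, so that $Y=q/J\asymp p^{1-1/2k}$. By parts (ii) and (iii) of Proposition \ref{prop:moments}, the function $\widehat K$ is $(k,J,B)$-uniform with $B\ll_{k,M}1$. For $X\geq Y$ we apply Proposition \ref{prop:criterion}. For $X<Y$ we use the boundedness of $K$ and Lemma \ref{lem:classical}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
\begin{proof}
The estimate is trivial for $N\leq p^{1/2}$, so assume that $N>p^{1/2}$. Regard $\Phi$ as an element of $\cS$, lift $g$ to $G$, and put $J=\lfloor p^{1/2k}\rfloor$. Since $w$ and $\Phi$ are bounded, shifting $I$ by at most $J$ changes the sum by $O(J)$. Hence
\[
\sum_{b\in I}w(b)\Phi\big(g\nn(bT)\big)=\frac1J\sum_{b\in I}\sum_{j=1}^Jw(b+j)\,\Phi\big(g\nn(bT)\nn(jT)\big)+O(J).
\]
The inner sum is bounded by $\cM(b)$, formed with $\phi=\Phi$ and $c_j=1$. Here $L\ll_TJ$, and the elements of $I$ are distinct modulo $p$. By H\"older's inequality, Proposition \ref{prop:moments}(ii) and Proposition \ref{prop:maximal},
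\[
\frac1J\sum_{b\in I}\cM(b)\ll\frac{N^{1-\frac1{2k}}}J\left(pJ^{k+3}\log2J\right)^{\frac1{2k}}\ll N\left(\frac{p^{\frac12+\frac3{2k}}}N\right)^{\frac1{2k}}\log p.
\]
As $N>p^{1/2}$, the right side is $\gg p^{1/2}\geq J$, so it absorbs the error $O(J)$. Dividing by $N$ gives the theorem.
\end{proof}

\end{document}
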